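\documentclass[10pt]{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb,enumitem,tikz}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\del}{\partial}
\newcommand{\Si}{\Sigma}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ind}{\mathfrak{i}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\CFK}{\mathit{CFK}}
\newcommand{\hatHFK}{\widehat{\mathit{HFK}}}
\newcommand{\tCF}{\widetilde{\mathit{CF}}}
\newcommand{\taubot}{\tau_{\mathrm{bot}}}
\newcommand{\tautop}{\tau_{\mathrm{top}}}

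\begin{document}

\title[Murasugi sum of Heegaard diagrams]{Murasugi sum of Heegaard diagrams and extremal knot Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K18, 57R58}

\begin{abstract}
Cheng, Hedden and Sarkar proved that extremal knot Floer homology, with its Maslov grading, is multiplicative under Murasugi sum, and that a sum along minimal surfaces satisfies $\tau=g$ exactly when both summands do. We give a short proof of both theorems. It forms the Murasugi sum of two Heegaard diagrams directly, and it obtains the absolute grading from the fact that the summing polygon is a Seifert surface for the unknot. No Heegaard moves or holomorphic triangles are needed.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Murasugi sum} joins two oriented surfaces in $S^3$, lying on opposite sides of a sphere, along a polygon which they share in that sphere. The construction goes back to Murasugi's work on alternating links \cite{Mur}. The link that it produces depends heavily on the surfaces and on the polygon, but invariants of ``top degree'' tend to behave well. The determinant of the Seifert form is multiplicative, and by work of Gabai \cite{Gab} the sum has minimal genus exactly when both summands do.

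Knot Floer homology \cite{OSknot,Ras} follows the same pattern. Throughout, a Seifert surface is compact and oriented and has no closed components, but it may be disconnected. Its \emph{index} is $\ind(R)=\frac12(|\del R|-\chi(R))$, and $\hatHFK(\del R,-\ind(R))$ is called the \emph{extremal} group. Ni proved that the rank of this group is multiplicative under Murasugi sum \cite{Ni}, and Juh\'asz gave a second proof by sutured manifold decompositions \cite{Juh08}. Neither argument determines the Maslov grading. That was done by Cheng, Hedden and Sarkar in the following theorem, in which $[j]$ raises the Maslov grading by $j$.

\begin{thm}[{\cite[Theorem 1.1]{CHS}}]\label{thm1}
Let $R=R_1*R_2$ be a Murasugi sum of Seifert surfaces. Let $L$, $L_1$, $L_2$ be the boundaries of $R$, $R_1$, $R_2$, and let $l$, $l_1$, $l_2$ be their numbers of components. Then, as graded vector spaces over $\F$,
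\[
\hatHFK(L,-\ind(R))[l-1]\cong\hatHFK(L_1,-\ind(R_1))[l_1-1]\otimes\hatHFK(L_2,-\ind(R_2))[l_2-1].
\]
\end{thm}

Their second theorem concerns the concordance invariant $\tau$, which for links means the invariant $\tautop$ of \cite{HR}. Write $g(L)$ for the least index of a Seifert surface for $L$.

\begin{thm}[{\cite[Theorem 1.2]{CHS}}]\label{thm2}
Suppose in addition that $\ind(R_i)=g(L_i)$ for $i=1,2$. Then $\tau(L)=g(L)$ if and only if $\tau(L_1)=g(L_1)$ and $\tau(L_2)=g(L_2)$.
\end{thm}

The purpose of this paper is to give a simpler proof of both. The argument in \cite{CHS}, the only earlier one that we know, passes through four Heegaard diagrams for each link. The first is made by finger moves. Undoing these requires positivity results for domains and triangular domains, and a filtered triangle map. Handleslides and destabilizations then locate the absolute grading, and a spectral sequence is used for $\tau$.

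We use one diagram for each link and never change it. This rests on two observations. First, Heegaard diagrams that contain $R_1$ and $R_2$ in a standard way can themselves be Murasugi summed, and no curve has to be added, removed or slid. Second, the summing polygon $P$ is a Seifert surface for the unknot, and each of the three diagrams becomes a diagram for $\del P$, together with some trivial circles, when its $z$-basepoints are moved. So the extremal complex of the link lies inside the extremal complex of an unlink. The latter visibly splits as a tensor product, and its graded homology is known in advance. This fixes the absolute grading and proves Theorem~\ref{thm2} as well. Applied to one band at a time, the second observation also computes the Alexander grading, which in \cite{CHS} is derived from Juh\'asz's Chern class formula. Only the general properties of Floer homology recalled below are assumed; in particular we do not use the ungraded theorem.

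Several ingredients come from earlier work. Heegaard surfaces containing a Seifert surface are used in \cite{Ni,Juh08,HJS,CHS}, and Heegaard splittings of Murasugi sums were studied by Goda \cite{God}. From \cite{CHS} we keep the plan of splitting an intermediate subcomplex by counting coordinates and localizing holomorphic curves. Our distinguished intersection points resemble those in the Honda--Kazez--Mati\'c description of the contact class \cite{HKM}, which is applied to knot Floer homology in \cite{BVV,BW}, although we use dual arcs, as in \cite{LOT}, rather than parallel ones. Our banded surfaces are abstract versions of Rudolph's braided surfaces \cite{Rud}, and moving two basepoints across an intersection point is the saddle move for grid diagrams \cite{Sar}.

\medskip
\noindent\textbf{Outline:} Section~\ref{sec:2} constructs the diagrams, identifies their extremal subcomplexes, and defines their Murasugi sum. Section~\ref{sec:3} splits the subcomplex associated to the polygon. Section~\ref{sec:4} deduces the two theorems.

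\section{Heegaard diagrams adapted to banded surfaces}\label{sec:2}

\subsection{Heegaard diagrams}\label{subsec:diagrams}
We follow \cite{OSlink,MOS}. A \emph{Heegaard diagram} $\HH=(\Si,\al,\be,\bw)$ consists of a splitting $S^3=U_\al\cup_\Si U_\be$, with $\Si$ oriented as $\del U_\al$, a set $\bw$ of $k$ basepoints, and two transverse systems of curves in $\Si\setminus\bw$. The $\al$-curves bound disjoint disks that cut $U_\al$ into $k$ balls, each containing one basepoint, and the $\be$-curves do the same for $U_\be$.

A \emph{generator} is a set of intersection points, its \emph{coordinates}, with exactly one on each curve. A \emph{region} is a component of $\Si\setminus(\al\cup\be)$, and a \emph{domain} is an integer combination $D$ of regions. We say that $D$ \emph{vanishes on} a set if every region meeting the set has multiplicity zero, and we write $n_\bp(D)$ for the total multiplicity of $D$ at a finite set $\bp$. Put $\delta D=\del(\del D\cap\al)$. The domain goes \emph{from $x$ to $y$} if $\delta D=y-x$, and it is \emph{periodic} if $\delta D=0$. Since $H_1(S^3)=0$, any two generators are joined by a domain, and by adding components of $\Si\setminus\al$ we can make it vanish on $\bw$. The diagram is \emph{admissible} if the only periodic domain $D\ge0$ with $n_\bw(D)=0$ is zero.

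The generators of an admissible diagram span a complex $\tCF_\HH$ over $\F$. Its differential counts holomorphic curves whose domains satisfy $D\ge0$, $n_\bw(D)=0$ and $\mu(D)=1$. For a domain from $x$ to $y$, the index $\mu$ and the Maslov grading $M_\bw$ satisfy
\begin{equation}\label{eq:maslov}
\mu(D)=e(D)+n_x(D)+n_y(D),\qquad M_\bw(x)-M_\bw(y)=\mu(D)-2n_\bw(D),
\end{equation}
where $e$ is the Euler measure, and the multiplicity at an intersection point is the average over its four quadrants \cite{Lip}. The homology of $\tCF_\HH$ is $(\F\oplus\F[-1])^{\otimes(k-1)}$, which normalizes $M_\bw$. We will work with the shifted complex
\[
C(\HH)=\tCF_\HH[k-1],
\]
whose lowest non-zero homology group is $H_0(C(\HH))=\F$.

\subsection{Banded surfaces}
A \emph{banded surface} $R$ is an oriented surface made of $k$ rectangles $[0,1]\times[0,N]$, with their usual orientation, and $N\ge1$ bands. The $j$th band joins the right edges of two different rectangles at height $j-\frac12$. Let $a_j$ be its cocore, and let $b_j$ be its core, extended horizontally to the left edges of the two rectangles. The only intersections among all these arcs are the points $c_j=a_j\cap b_j$. For $0\le t\le N$, let $\bp_t$ consist of the point $(\frac12,t)$ of each rectangle. For integers $s<t$, let $R[s,t]$ be the banded surface formed by the parts of the rectangles between heights $s$ and $t$, together with the bands attached there. See Figure~\ref{fig:band}.

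The arcs $a_j$ cut $R$ into $k$ disks, one for each rectangle. The arcs $b_j$ also cut $R$ into $k$ disks, namely strips that climb from a bottom edge to a top edge and change rectangles at every band they meet. In both cases each disk contains exactly one point of each of $\bp_0,\dots,\bp_N$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\filldraw[fill=black!8] (0,0)--(1.6,0)--(1.6,0.7)--(3.6,0.7)--(3.6,0)--(5.2,0)--(5.2,2.4)--(3.6,2.4)--(3.6,1.7)--(1.6,1.7)--(1.6,2.4)--(0,2.4)--cycle;
\draw[blue,thick] (0,1.2)--(5.2,1.2) node[right]{$b_j$};
\draw[red,thick] (2.6,0.7)--(2.6,1.7) node[above]{$a_j$};
\fill (2.6,1.2) circle (1.6pt);
\node at (2.9,0.95) {$c_j$};
\fill (0.8,0) circle (1.6pt) node[below]{$\bp_{j-1}$};
\fill (0.8,2.4) circle (1.6pt) node[above]{$\bp_{j}$};
\fill (4.4,2.4) circle (1.6pt) node[above]{$\bp_{j-1}$};
\fill (4.4,0) circle (1.6pt) node[below]{$\bp_{j}$};
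\end{tikzpicture}
\caption{\textbf{The component of $R[j-1,j]$ containing a band.} The second rectangle is drawn rotated by $180^\circ$.}\label{fig:band}
\end{figure}

\begin{lem}\label{lem:banded}
Let $Q$ be a compact oriented surface without closed components, with finitely many disjoint arcs marked in $\del Q$. Then $Q$ has a banded structure in which every marked arc is a bottom edge.
\end{lem}

\begin{proof}
Decompose $Q$ into $0$-handles and at least one $1$-handle, with the marked arcs on different $0$-handles. Regard each $0$-handle as a rectangle that has all the feet of $1$-handles on its right edge, and its marked arc, if any, as its bottom edge. Give all the feet distinct heights, increasing along each right edge. Now divide every $1$-handle into two bands by inserting a new rectangle in its middle. A disk with two feet has a rotation exchanging them, so the two new feet can be put on the right edge in whichever order the heights require.
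\end{proof}

\begin{defn}
A banded surface $R\subset\Si$ is \emph{standard} in a Heegaard diagram $\HH$ if it is oriented oppositely to $\Si$, the $\al$-curves meet it in the arcs $a_j$, the $\be$-curves meet it in the arcs $b_j$, and no curve contains two of these arcs. If moreover $\bw=\bp_0$ and $\HH$ is admissible, then $\HH$ is \emph{adapted to $R$}.
\end{defn}

Suppose that $R$ is standard. Two opposite quadrants at $c_j$ lead to points of $\bp_{j-1}$, and the other two lead to points of $\bp_j$. In each rectangle that misses the $j$th band, the points of $\bp_{j-1}$ and $\bp_j$ lie in the same region. Hence every domain satisfies
\begin{equation}\label{eq:local}
n_{\bp_j}(D)-n_{\bp_{j-1}}(D)=\text{the coefficient of $c_j$ in $\delta D$}.
\end{equation}
The sign is read from Figure~\ref{fig:band}, where $\Si$ is oriented clockwise.

\begin{lem}\label{lem:vanish}
Let $R$ be standard. If $D\ge0$ vanishes on $\bp_0$ and no $c_j$ appears in $\delta D$, then $D$ vanishes on $R$.
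\end{lem}

\begin{proof}
By \eqref{eq:local}, $n_{\bp_t}(D)=0$ for $t=0,\dots,N$. Every region meeting $R$ contains a point of one of these sets.
\end{proof}

\begin{lem}\label{lem:exist}
Every banded Seifert surface $R\subset S^3$ has an adapted diagram.
\end{lem}

\begin{proof}
The complement of $R$, like any balanced sutured manifold, has an admissible sutured Heegaard diagram \cite[Sections 2 and 3]{Juh06}. Explicitly, $R$ extends to a closed surface $\Si$, each side of which is a collar $R\times[0,1]$ of $R=R\times\{0\}$ with $1$-handles attached to $R\times\{1\}$; and the belt circles of the handles have no non-zero periodic domain $D\ge0$ that vanishes on $R$.

Let $U_\al$ be the positive side of $R$. To the belt circles add the curves $\del(a_j\times[0,1])$ on the side $U_\al$ and $\del(b_j\times[0,1])$ on the side $U_\be$, choosing the collar coordinates so that they miss the handles. The resulting disks cut each side into $k$ balls, each containing one point of $\bw=\bp_0$, and $R$ is standard. A periodic domain $D\ge0$ with $n_\bw(D)=0$ vanishes on $R$ by Lemma~\ref{lem:vanish}. So its boundary contains none of the added curves, and therefore $D=0$.
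\end{proof}

\subsection{Knot Floer homology}\label{subsec:hfk}
Suppose that $\HH=(\Si,\al,\be,\bw)$ and $(\Si,\al,\be,\bz)$ are both admissible Heegaard diagrams. Join $\bz$ to $\bw$ by arcs missing $\al$, pushed into $U_\al$, and join $\bw$ to $\bz$ by arcs missing $\be$, pushed into $U_\be$. The result is an oriented link $L$, say with $l$ components, which the pair $(\bw,\bz)$ \emph{presents}. We use the following general facts.

\begin{enumerate}[leftmargin=*,label=(F-\arabic*),ref=F-\arabic*]
\item\label{F:alex} The complex $\tCF_\HH$ is filtered by the Alexander grading
\[
A=\tfrac12\big(M_\bw-M_\bz-(k-l)\big),
\]
and $A(x)-A(y)=n_\bz(D)-n_\bw(D)$ for any domain from $x$ to $y$. See \cite[Section 8]{OSlink} and \cite{Zem}.

\item\label{F:inv} Let $W$ have two generators, in bigradings $(M,A)=(0,0)$ and $(-1,-1)$, and zero differential. Then $\tCF_\HH$ is filtered homotopy equivalent to $\CFK(L)\otimes W^{\otimes(k-l)}$, where $\CFK(L)$ is an invariant of $L$ whose associated graded homology is $\hatHFK(L)$. For the unlink, $\CFK(L)$ is $(\F\oplus\F[-1])^{\otimes(l-1)}$, in Alexander grading zero. See \cite{OSlink}, \cite[Section 2]{MOS} and \cite[Chapter 14]{OSS}.

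\item\label{F:tau} The homology of $\CFK(L)$ has rank one in its top degree $0$ and in its bottom degree $1-l$. The least filtration levels that carry these two classes are $\tau(L)=\tautop(L)$ and $\taubot(L)$. Mirroring dualizes the complex, so the mirror image $\overline L$ satisfies $\taubot(\overline L)=-\tau(L)$. See \cite[Section 3]{Cav} and \cite[Section 5]{HR}.
\end{enumerate}

Now let $\HH$ be adapted to $R$, and let $0\le s<t\le N$ be integers. The description of the disks cut out by the $a_j$ and by the $b_j$ shows that $(\Si,\al,\be,\bp_s)$ and $(\Si,\al,\be,\bp_t)$ are Heegaard diagrams. They are admissible by \eqref{eq:local}. The boundary of $R[s,t]$ climbs from $\bp_s$ to $\bp_t$ along right edges and sides of bands, missing $\be$, and descends along left edges, missing $\al$. Therefore
\begin{equation}\label{eq:presents}
(\bp_s,\bp_t)\text{ presents the link }\del R[s,t].
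\end{equation}
Let $E(\HH,R)\subset C(\HH)$ be the span of the generators that contain all of $c_1,\dots,c_N$.

\begin{prop}\label{prop:extremal}
Let $\HH$ be adapted to a banded Seifert surface $R$ for an $l$-component link $L$. Then $E(\HH,R)$ is a subcomplex, and
\[
H_*(E(\HH,R))\cong\hatHFK(L,-\ind(R))[l-1].
\]
The map $H_0(E(\HH,R))\to H_0(C(\HH))=\F$ is non-zero if and only if $\taubot(L)=-\ind(R)$.
\end{prop}

\begin{proof}
Let $\epsilon_j(x)$ be $1$ if $c_j\in x$, and $0$ otherwise. The surface $R[j-1,j]$ consists of $k-1$ disks, so $(\bp_{j-1},\bp_j)$ presents the $(k-1)$-component unlink. Its Alexander grading is
\[
A_j=\tfrac12(M_{\bp_{j-1}}-M_{\bp_j}-1).
\]
By (\ref{F:alex}) and \eqref{eq:local}, $A_j=\kappa-\epsilon_j$ for a constant $\kappa$. By (\ref{F:inv}), $A_j$ takes both of the values $0$ and $-1$. Hence $\kappa=0$, that is, $M_{\bp_{j-1}}-M_{\bp_j}=1-2\epsilon_j$. Sum over $j$ and use $\chi(R)=k-N$. For the presentation $(\bp_0,\bp_N)$ of $L$ this gives
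\[
A=\tfrac12(N-k+l)-\sum_j\epsilon_j=\ind(R)-\sum_j\epsilon_j.
\]
Thus every generator has $A\ge\ind(R)-N=-\ind(R)-(k-l)$, and $E(\HH,R)$ is the filtration level at which equality holds.

By (\ref{F:inv}), $\hatHFK(L)$ then vanishes in Alexander gradings below $-\ind(R)$, so we may take $\CFK(L)$ to have no generators there. Let $\mathcal F\subset\CFK(L)$ be the filtration level $-\ind(R)$, and let $\omega\in W^{\otimes(k-l)}$ be the generator in bigrading $(l-k,l-k)$. The equivalence in (\ref{F:inv}) takes the level $-\ind(R)-(k-l)$ to $\mathcal F\otimes\omega$. It takes the bottom homology class to $\theta\otimes\omega$, where $\theta$ is the bottom class of $\CFK(L)$. Both assertions follow after shifting by $k-1$.
\end{proof}

\subsection{Murasugi sum}\label{subsec:sum}
Write $S^3=B_1\cup B_2$ as a union of two balls. In a Murasugi sum $R=R_1\cup R_2$, the surface $R_i\subset B_i$ meets the sphere $\del B_i$ in a $2n$-gon $P$, the two surfaces induce the same orientation on $P$, and the sides of $P$ lie alternately in $\del R_1$ and $\del R_2$. Number the summands so that $B_1$ is on the positive side of $P$. Let $P^*$ be the complementary disk in the sphere, and let $Q_i$ be the closure of $R_i\setminus P$. After trimming $Q_1$ and $Q_2$ near the vertices, which changes no isotopy class, they are attached to $P$ along $m=2n$ disjoint arcs.

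A chain of $m$ rectangles joined by $m-1$ bands is a disk. Identify it with $P$ so that its top edges are the $m$ attaching arcs, and call its bottom points $w_1,\dots,w_m$. By Lemma~\ref{lem:banded}, $Q_i$ has a banded structure in which the attaching arcs are bottom edges. Stacking these on top of $P$ and stretching the rectangles makes $R_1$, $R_2$ and $R$ into banded surfaces. In each of them the first $m-1$ bands are those of $P$.

Choose a diagram $\HH_i$ adapted to $R_i$, with Heegaard surface $\Si_i$. An isotopy fixing $R_i$ shrinks the ball $B_{3-i}$ to a thin lens on one side of $P$, which meets $\Si_i$ only in $P$. Reversing the isotopy, we may assume that the closure $Z_i$ of $\Si_i\setminus P$ is properly embedded in $B_i$, with boundary $\del P$. It cuts $B_i$ into copies $X_i^\al$ and $X_i^\be$ of the two handlebodies of $\HH_i$, where
\begin{equation}\label{eq:four}
\del X_1^\al=Z_1\cup P,\quad \del X_1^\be=Z_1\cup P^*,\quad
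\del X_2^\al=Z_2\cup P^*,\quad \del X_2^\be=Z_2\cup P.
\end{equation}
Here we identify $P^*$ with $P$ by a homeomorphism fixing the boundary, so that $P^*$ is also a banded surface, with points $c_1^*,\dots,c_{m-1}^*$. Draw the $\al$-curves of $\HH_i$ on $\del X_i^\al$ and its $\be$-curves on $\del X_i^\be$. The four handlebodies surround the circle $\del P$ as in the left of Figure~\ref{fig:sum}. We now resolve this crossing.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\foreach \s in {0,4.1,8.2}{
\node[left] at (\s-1,0) {$P$};
\node[right] at (\s+1,0) {$P^*$};
\node[below] at (\s,-1) {$Z_1$};
\node[above] at (\s,1) {$Z_2$};
}
\draw[thick] (-1,0)--(1,0);
\draw[thick] (0,-1)--(0,1);
\node at (-0.55,-0.55) {$X_1^\al$};
\node at (0.55,-0.55) {$X_1^\be$};
\node at (0.55,0.55) {$X_2^\al$};
\node at (-0.55,0.55) {$X_2^\be$};
\begin{scope}[xshift=4.1cm]
\draw[thick] (-1,0) .. controls (-0.2,0) and (0,-0.2) .. (0,-1);
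\draw[thick] (1,0) .. controls (0.2,0) and (0,0.2) .. (0,1);
\node at (-0.55,0.55) {$U_\be$};
\node at (0,-1.9) {type $1$};
\end{scope}
\begin{scope}[xshift=8.2cm]
\draw[thick] (-1,0) .. controls (-0.2,0) and (0,0.2) .. (0,1);
\draw[thick] (1,0) .. controls (0.2,0) and (0,-0.2) .. (0,-1);
\node at (0.55,0.55) {$U_\al$};
\node at (0,-1.9) {type $2$};
\end{scope}
\end{tikzpicture}
\caption{\textbf{The Murasugi sum of two Heegaard surfaces.} A cross-section transverse to $\del P$, and its two resolutions.}\label{fig:sum}
\end{figure}

Going around $\del P$ one meets, $m$ times over, a point $w_j$, an ascent on which only $a$-arcs end, a top edge, and a descent on which only $b$-arcs end. Mark the points $w_j$. Also mark a point just after each top edge attached to $Q_1$, and just before each top edge attached to $Q_2$. The marks divide $\del P$ into $2m$ \emph{seams}. A seam has \emph{type $1$} if it starts at some $w_j$, and \emph{type $2$} if it ends at one. By construction:
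\begin{equation}\label{eq:seams}
\begin{gathered}
\text{$Q_1$ and the $a$-arcs meet $\del P$ only in seams of type $1$;}\\
\text{$Q_2$ and the $b$-arcs meet $\del P$ only in seams of type $2$.}
\end{gathered}
\end{equation}
Along the seams of type $i$, join $P$ to $Z_i$ and $P^*$ to $Z_{3-i}$. In coordinates $(u,v,\phi)$ near $\del P$, this replaces the four sheets $uv=0$ by $uv=f(\phi)$, where $f$ is a small function with simple zeros at the marks. The result is a closed embedded surface
\[
\Si=Z_1\cup Z_2\cup P\cup P^*,
\]
whose four pieces have disjoint interiors and all meet at each mark. By \eqref{eq:four} and \eqref{eq:seams}, every curve of $\HH_1$ and $\HH_2$ survives as a curve on $\Si$, and $\Si$ contains the surface $Q_1\cup P\cup Q_2=R$. Let $\HH=\HH_1*\HH_2$ consist of $\Si$, all these curves, and the basepoints of both diagrams, with the two copies of each of $w_1,\dots,w_m$ identified.

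The regions of $\HH$ that miss $P\cup P^*$ are exactly the regions of $\HH_1$ and $\HH_2$ that miss $P$. So the domains of $\HH$ that vanish on $P\cup P^*$ are exactly the sums
\begin{equation}\label{eq:split}
D=D_1+D_2,\qquad\text{where $D_i$ is a domain of $\HH_i$ that vanishes on $P$.}
\end{equation}

\begin{prop}\label{prop:sum}
$\HH$ is a Heegaard diagram adapted to $R$, and $P$ and $P^*$ are standard in it.
\end{prop}

\begin{proof}
One side $U_\al$ of $\Si$ is the union of $X_1^\al$ and $X_2^\al$ along $m$ disks, one for each seam of type $2$. These disks miss the $\al$-curves. After cutting along the $\al$-disks, the seam ending at $w_j$ joins the ball of $X_1^\al$ containing $w_j$ to the ball of $X_2^\al$ containing $w_j$. So $U_\al$ is cut into balls with one basepoint each. The same holds for $U_\be$, using the seams of type $1$. Thus $\HH$ is a Heegaard diagram.

The disk $P$ carries the $a$-arcs of $\HH_1$ and the $b$-arcs of $\HH_2$, the disk $P^*$ carries the $a$-arcs of $\HH_2$ and the $b$-arcs of $\HH_1$, and nothing has changed on $Z_i\supset Q_i$. Hence $P$, $P^*$ and $R$ are standard, and the basepoints are the bottom points of $R$. Finally, a periodic domain $D\ge0$ with $n_\bw(D)=0$ vanishes on $P$ and on $P^*$ by Lemma~\ref{lem:vanish}. It is then zero by \eqref{eq:split} and the admissibility of $\HH_1$ and $\HH_2$.
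\end{proof}

\begin{rem}
The smallest instance of the construction has $R_1=R_2=P$ and $m=2$. Each $\HH_i$ is then a sphere with two great circles, and $\HH_1*\HH_2$ is the $2\times2$ grid diagram on the torus.
\end{rem}

\section{The subcomplex of the polygon}\label{sec:3}

Keep the notation of Section~\ref{subsec:sum}, and put $E=E(\HH,R)$ and $E_i=E(\HH_i,R_i)$. Let $K$ and $K_i$ be spanned by the generators of $\HH$ and $\HH_i$ that contain the points $c_1,\dots,c_{m-1}$ of $P$. Thus
\[
E\subset K\subset C(\HH),\qquad E_i\subset K_i\subset C(\HH_i).
\]

\begin{lem}\label{lem:unknot}
$K$ is a subcomplex, its homology vanishes in negative degrees, and the map $H_0(K)\to H_0(C(\HH))=\F$ is an isomorphism. The same holds for $K_i\subset C(\HH_i)$.
\end{lem}

\begin{proof}
The diagram $\HH$ is also adapted to $R[0,m-1]$, and $K=E(\HH,R[0,m-1])$. This surface is the disjoint union of $P$ and some rectangles, so it has index zero and bounds an unlink, say with $r$ components. The unlink has $\taubot=0$. By Proposition~\ref{prop:extremal}, $H_*(K)\cong(\F[1]\oplus\F)^{\otimes(r-1)}$ and the map on $H_0$ is non-zero. The proof for $K_i$ is identical.
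\end{proof}

\begin{thm}\label{thm:tensor}
There is a grading-preserving isomorphism of chain complexes $K_1\otimes K_2\to K$ that carries $E_1\otimes E_2$ onto $E$.
\end{thm}

\begin{proof}
Call a curve of $\HH_i$ \emph{central} if it meets $P$ in that diagram. There are $m-1$ central curves of each kind. In $\HH$, the other curves of $\HH_i$ lie inside $Z_i$, and only curves of $\HH_i$ enter $Z_i$.

\emph{Generators.} Let $x$ be a generator of $K$. Its coordinates in $P$ occupy the central $\al$-curves of $\HH_1$ and the central $\be$-curves of $\HH_2$. The non-central $\be$-curves of $\HH_1$ must therefore be matched with the non-central $\al$-curves of $\HH_1$, and being equal in number, they use all of them. So the central $\be$-curves of $\HH_1$ have no coordinates in $Z_1$, and $x$ contains $c_1^*,\dots,c_{m-1}^*$. These points occupy the central $\al$-curves of $\HH_2$, and the remaining coordinates match the non-central curves of $\HH_2$ with each other. Hence
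\[
x_1\otimes x_2\longmapsto x_1\cup x_2\cup\{c_1^*,\dots,c_{m-1}^*\}
\]
is a bijection on generators, and defines a linear isomorphism $\Phi\colon K_1\otimes K_2\to K$. The bands of $R$ are those of $R_1$ and $R_2$, so $\Phi(E_1\otimes E_2)=E$.

\emph{Differentials.} By Lemma~\ref{lem:vanish}, a domain that contributes to the differential of $K_i$ vanishes on $P$. Likewise, one that contributes to the differential of $K$ vanishes on both $P$ and $P^*$, so it is a sum $D_1+D_2$ as in \eqref{eq:split}. The two terms have disjoint supports, and $\mu(D_1+D_2)=\mu(D_1)+\mu(D_2)$ by \eqref{eq:maslov}.

The usual localization argument \cite[Section 9.4]{Ras} now applies. Work in the cylindrical setting \cite{Lip}, with generic almost complex structures that are split over small neighborhoods of $P$ and $P^*$, and that agree over $Z_i$ for $\HH$ and $\HH_i$. A holomorphic curve with domain $D_1+D_2$ consists of trivial strips at the points $c_j$ and $c_j^*$, a curve over $Z_1$ with domain $D_1$, and a curve over $Z_2$ with domain $D_2$. A non-zero domain with a holomorphic representative has positive index. So in index one, one of the $D_i$ is zero, and the count is that of the other in its own diagram. Thus $\Phi$ is a chain map.

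\emph{Gradings.} Any two generators $x_i$, $y_i$ of $K_i$ are joined by a domain $D_i$ that vanishes on $P$ and on all basepoints. To see this, erase from $\HH_i$ the central curves and the basepoints $w_2,\dots,w_m$. Since $P$ is a disk, this glues $m$ of the balls in each handlebody together in the pattern of a tree. The result is again a Heegaard diagram for $S^3$, in which $P$ lies in the region of $w_1$. Take $D_i$ to be a domain of this diagram that goes from $x_i\setminus P$ to $y_i\setminus P$ and vanishes on its basepoints.

Now $D_1+D_2$ goes from $\Phi(x_1\otimes x_2)$ to $\Phi(y_1\otimes y_2)$, vanishes on the basepoints, and has index $\mu(D_1)+\mu(D_2)$. By \eqref{eq:maslov}, $\Phi$ shifts all gradings by the same amount. By Lemma~\ref{lem:unknot}, the lowest non-zero homology groups of $K_1\otimes K_2$ and of $K$ both lie in degree zero. So the shift is zero.
\end{proof}

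\section{Main theorems}\label{sec:4}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Theorem~\ref{thm:tensor} and the K\"unneth formula give a graded isomorphism $H_*(E)\cong H_*(E_1)\otimes H_*(E_2)$. By Proposition~\ref{prop:extremal}, these are the three shifted extremal groups in the statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $\iota\colon H_*(E)\to H_*(K)$ and $\iota_i\colon H_*(E_i)\to H_*(K_i)$ be induced by inclusion. By Proposition~\ref{prop:extremal} and Lemma~\ref{lem:unknot}, $\taubot(L)=-\ind(R)$ exactly when $\iota$ is non-zero in degree zero, and similarly for $L_i$ and $\iota_i$. Theorem~\ref{thm:tensor} identifies $\iota$ with $\iota_1\otimes\iota_2$. As $H_*(K_i)$ vanishes in negative degrees, this map is non-zero in degree zero exactly when both $\iota_1$ and $\iota_2$ are. Apply this to the mirror image of $R$, which is a Murasugi sum of the mirror images of $R_1$ and $R_2$. By (\ref{F:tau}) we obtain
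\[
\tau(L)=\ind(R)\quad\Longleftrightarrow\quad\tau(L_1)=\ind(R_1)\text{ and }\tau(L_2)=\ind(R_2).
\]

It remains to see that $\ind(R)=g(L)$ when $\ind(R_i)=g(L_i)$ for $i=1,2$. For any link, the lowest Alexander grading in which $\hatHFK$ is non-zero is $-g$ \cite{OSgenus,Nilinks}. So the extremal groups of $R_1$ and $R_2$ are non-zero. By Theorem~\ref{thm1} so is that of $R$, and hence $\ind(R)=g(L)$.
\end{proof}

\end{document}
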